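\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,mathtools,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QA}{\Q\langle\mathcal{A}\rangle}
\newcommand{\fmes}{\mathcal{G}^{f}}
\newcommand{\qmf}{\widetilde{\mathcal{M}}}
\newcommand{\fqmf}{\widetilde{\mathcal{M}}^{f}}
\newcommand{\gf}{G^{f}}
\newcommand{\genG}{\mathfrak{G}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\mon}{\mathbf{m}}
\newcommand{\df}{\coloneqq}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\Im}{\operatorname{Im}}
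\DeclareRobustCommand{\ai}{\genfrac{[}{]}{0pt}{}}
\DeclareRobustCommand{\bi}{\genfrac{(}{)}{0pt}{}}

\title[Formal multiple Eisenstein series and their $\sltwo$-action]{Formal multiple Eisenstein series and their $\sltwo$-action: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann and van Ittersum showed that formal multiple Eisenstein series form an $\sltwo$-algebra containing a copy of the $\sltwo$-algebra of quasimodular forms. We give a short, self-contained proof. The dual of the stuffle algebra is written in three letters, so that the swap reads words backwards and the product is encoded in one group-like series in two variables. The three derivations act on this series as the linear vector fields of the plane, up to multiplication by primitive elements. This gives the Leibniz rule and the commutator relations together. The same setup yields a direct construction of a realization, which identifies the subalgebra of formal quasimodular forms.
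\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Bachmann and van Ittersum~\cite{BIM}, which extends the $\sltwo$-action on quasimodular forms to formal multiple Eisenstein series. We begin with the objects involved and the statement. The method and its relation to earlier work are described in Section~\ref{sec:overview}.

\subsection{Eisenstein series}
Let $\Im\tau>0$, $q=e^{2\pi i\tau}$ and $\kappa=-2\pi i$. For even $k\geq 2$ the Eisenstein series of weight $k$ is
\begin{equation}\label{eq:Gk}
G_k\df \kappa^{-k}\Bigl(\zeta(k)+\sum_{m\geq1}\sum_{n\in\Z}\frac1{(m\tau+n)^k}\Bigr)
=-\frac{B_k}{2\,k!}+\frac1{(k-1)!}\sum_{m,n\geq1}n^{k-1}q^{mn},
\end{equation}
with $B_k$ the Bernoulli number. It is classical (see~\cite{Z}) that $G_2,G_4,G_6$ are algebraically independent, and that for $D=q\frac{d}{dq}$ they satisfy Ramanujan's equations
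\begin{equation}\label{eq:ram}
DG_2=5G_4-2G_2^2,\quad DG_4=14G_6-8G_2G_4,\quad DG_6=\tfrac{120}{7}G_4^2-12G_2G_6 .
\end{equation}
They generate the algebra $\qmf=\Q[G_2,G_4,G_6]$ of \emph{quasimodular forms}. Summing over ordered tuples of lattice points instead of single ones leads to the \emph{multiple Eisenstein series}, which go back to Gangl, Kaneko and Zagier~\cite{GKZ}. The following algebra was introduced in~\cite{BIM} as a model for their relations.

\subsection{Formal multiple Eisenstein series}
Let $\QA$ be the vector space with basis the words $w=\ai{k_1,\dots,k_r}{d_1,\dots,d_r}$, $r\geq0$, in the letters $\ai{k}{d}$ with $k\geq1$ and $d\geq0$. Such a word has \emph{depth} $r$ and \emph{weight} $\wt(w)=\sum_j(k_j+d_j)$. The \emph{stuffle product} $\ast$ has the empty word as unit and is determined by
\begin{equation}\label{eq:stuffle}
\ai{k_1}{d_1}v\ast\ai{k_2}{d_2}w=\ai{k_1}{d_1}\Bigl(v\ast\ai{k_2}{d_2}w\Bigr)+\ai{k_2}{d_2}\Bigl(\ai{k_1}{d_1}v\ast w\Bigr)+\ai{k_1+k_2}{d_1+d_2}(v\ast w).
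\end{equation}
It is commutative and associative~\cite{H}. Attach to $w$ the monomial $\mon_w=\prod_j X_j^{k_j-1}Y_j^{d_j}/d_j!$. The \emph{swap} is the weight-preserving linear map $\sigma$ of $\QA$ given in depth $r$ by
\begin{equation}\label{eq:swap}
\sum_w\sigma(w)\,\mon_w\bi{X_1,\dots,X_r}{Y_1,\dots,Y_r}
=\sum_w w\;\mon_w\bi{Y_1+\dots+Y_r,\dots,Y_1+Y_2,Y_1}{X_r,X_{r-1}-X_r,\dots,X_1-X_2}.
\end{equation}
The algebra $\fmes$ of \emph{formal multiple Eisenstein series} is the quotient of $(\QA,\ast)$ by the ideal generated by all $\sigma(w)-w$. We write $\gf\bi{k_1,\dots,k_r}{d_1,\dots,d_r}$ for the class of $w$, and $\gf(k)=\gf\bi{k}{0}$.

\subsection{Derivations and \texorpdfstring{$\sltwo$}{sl2}-algebras}
An \emph{$\sltwo$-algebra} is an algebra with derivations $W,D,\delta$ such that
\begin{equation}\label{eq:sl2}
[W,D]=2D,\qquad [W,\delta]=-2\delta,\qquad [\delta,D]=W.
\end{equation}
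On $\qmf$ one takes $D=q\frac d{dq}$, $WG_k=kG_k$, $\delta G_2=-\frac12$ and $\delta G_4=\delta G_6=0$. On words one puts
\begin{equation}\label{eq:WD}
Ww=\wt(w)\,w,\qquad D\ai{k_1,\dots,k_r}{d_1,\dots,d_r}=\sum_{j=1}^r k_j\ai{k_1,\dots,k_j+1,\dots,k_r}{d_1,\dots,d_j+1,\dots,d_r}.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.2]{BIM}}]\label{thm:main}
The maps $W$ and $D$ induce derivations on $\fmes$, and there is a third derivation $\delta$ for which the following hold.
\begin{enumerate}[{\upshape(i)}]
\item The derivations $W,D,\delta$ make $\fmes$ an $\sltwo$-algebra.
\item They preserve $\fqmf=\Q[\gf(2),\gf(4),\gf(6)]$, and $G_k\mapsto\gf(k)$ for $k=2,4,6$ defines an isomorphism of $\sltwo$-algebras $\qmf\to\fqmf$.
\end{enumerate}
\end{theorem}

The difficulty in (i) lies in $\delta$. In~\cite{BIM} several families of derivations of quasi-shuffle algebras are constructed first, partly by a case analysis of neighbouring letters in a product. Then $\delta$ is assembled from five such derivations, and the commutator with $D$ has to be found for each. Part (ii) is deduced there from two other papers. Ramanujan's equations in $\fmes$ come from Bachmann, K\"uhn and Matthes~\cite{BKM}. The algebraic independence of $\gf(2),\gf(4),\gf(6)$ comes from the realization of Bachmann and Burmester~\cite{BB}, which is built on a rational solution of the extended double shuffle equations. The proof below uses none of these results.

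\subsection{Overview}\label{sec:overview}
In Section~\ref{sec:dual} we describe the graded dual of $\QA$. It is generated by the coefficients of one group-like series $E(\lambda,s)$. In Section~\ref{sec:der} we show that the transposes of $W$ and $D$ act on this series by
\[
E\longmapsto (s\partial_s-\lambda\partial_\lambda)E\qquad\text{and}\qquad E\longmapsto -s\partial_\lambda E .
\]
These two vector fields form an $\sltwo$-triple with $\lambda\partial_s$. Up to right multiplication by a primitive element, the transpose of $\delta$ is accordingly given by
\[
E\longmapsto \lambda\partial_sE+PE+EQ
\]
for two primitive series $P$ and $Q$. Both the Leibniz rule and $[\delta,D]=W$ can be read off from this formula. Compatibility with the swap amounts to the symmetry of two explicit polynomials. This proves (i), with the same $\delta$ as in~\cite{BIM}. Part (ii) is proved in Section~\ref{sec:qmf}.

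The theorem has since served as an input in~\cite{BKMa,BK,BB2}. The work closest to our proof of (i) is that of Bachmann~\cite{Ba}. Starting from the operator of~\cite{BIM}, he proves a concatenation rule for its transpose and rewrites it as a conjugate of multiplication by $\sum X_jY_j$ plus a pre-Lie term. He also derives the commutator relations of a related triple from the bracket of $\sum\partial_{X_j}\partial_{Y_j}$ with $\sum X_jY_j$. His arguments use \'Ecalle's flexion calculus on bimoulds with poles, which the formula above avoids.

Working with group-like series follows Racinet~\cite{R}. The bialgebra $U$ and the reversal $\rho$ below are those of Burmester's balanced setup~\cite{Bu1,Bu2}, written in three letters. The realization in Section~\ref{sec:real} follows the plan of~\cite{BB}, and a realization by holomorphic functions was first given by Bachmann, Kanno and Maesaka~\cite{BKMa}. Our contribution there is the short form of the construction, in which swap invariance follows from the same symmetry as for $\delta$.

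\section{The stuffle algebra and its dual}\label{sec:dual}

\subsection{Three letters}
Let $R=\Q\langle x,y,z\rangle/(xz-zx)$, graded by total degree. It has the basis
\begin{equation}\label{eq:basis}
z^{l_0}\,(x^{a_1}yz^{l_1})\cdots(x^{a_r}yz^{l_r})\,x^{a_{r+1}}\qquad(r,a_j,l_j\geq0).
\end{equation}
We write $\equiv$ for congruence modulo the subspace $zR+Rx$, which is spanned by the monomials with $l_0+a_{r+1}>0$. Let $\rho$ be the anti-automorphism of $R$ that fixes $y$ and exchanges $x$ and $z$. It preserves $zR+Rx$.

By~\eqref{eq:basis}, the elements $z$ and $b_k\df x^{k-1}y$ $(k\geq1)$ freely generate a subalgebra $U$ of $R$. Define an algebra homomorphism $\Delta\colon U\to U\otimes U$ by
\[
\Delta z=z\otimes1+1\otimes z,\qquad \Delta b_k=b_k\otimes1+1\otimes b_k+\sum_{0<i<k}b_i\otimes b_{k-i}.
\]
Linear maps on $U$ act on series with coefficients in $U$ coefficientwise. As usual, $f$ is \emph{primitive} if $\Delta f=f\otimes1+1\otimes f$, and \emph{group-like} if $\Delta f=f\otimes f$ and its term of degree zero is $1$. Thus the series
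\begin{align*}
B(\lambda)&\df 1+\sum_{k\geq1}b_k\lambda^{-k}=1+(\lambda-x)^{-1}y,\\
E(\lambda,s)&\df e^{-sz}B(\lambda)e^{sz}=1+\sum_{k\geq1,\,d\geq0}e_{k,d}\,\lambda^{-k}s^d
\end{align*}
are group-like. For a word $w$ put $e_w=e_{k_1,d_1}\cdots e_{k_r,d_r}$, an element of degree $\wt(w)$. Let $H\subset U$ be the subalgebra spanned by the $e_w$.

\begin{lemma}\label{lem:dual}
The $e_w$ form a basis of $R$ modulo $zR+Rx$. Define a bilinear pairing of $R$ with $\QA$ by $f\equiv\sum_w\langle f,w\rangle e_w$. Then
\[
\langle f,\sigma w\rangle=\langle\rho f,w\rangle\quad(f\in R),\qquad
\langle f,v\ast w\rangle=\langle\Delta f,v\otimes w\rangle\quad(f\in U).
\]
\end{lemma}

\begin{proof}
For fixed $r$, identify~\eqref{eq:basis} with the commutative monomial $\prod_j X_j^{a_j}\prod_j Z_j^{l_j}$. Reduction modulo $zR+Rx$ means setting $Z_0=X_{r+1}=0$. Put $Y_j=Z_j-Z_{j-1}$. The ordered product of the $e^{-s_jz}b_{k_j}e^{s_jz}$ becomes $\prod_jX_j^{k_j-1}e^{s_jY_j}$. Hence $e_w$ becomes $\mon_w$, which proves the first claim. The map $\rho$ exchanges $X_j$ and $Z_{r+1-j}=Y_1+\dots+Y_{r+1-j}$. This is the substitution in~\eqref{eq:swap}, and the first identity follows.

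We now have $U=H\oplus zU$. Both sides of the second identity vanish on $zU$, as $z$ is primitive. Since $E$ is group-like,
\[
\Delta e_{k,d}=e_{k,d}\otimes1+1\otimes e_{k,d}+\sum_{k_1+k_2=k,\ d_1+d_2=d}e_{k_1,d_1}\otimes e_{k_2,d_2}.
\]
Applied to the first factor of $f=e_u$, these three terms give the three terms of~\eqref{eq:stuffle}. The identity follows by induction on the depth of $u$.
\end{proof}

So $H$ is the free algebra on the $e_{k,d}$, and it is the graded dual of $\QA$. The graded pieces have finite dimension, so every homogeneous linear map on one side has a transpose on the other. Note also that $\langle f,\ai{k}{0}\rangle$ is the coefficient of $x^{k-1}y$ in $f$.

\subsection{Derivations and symmetric products}
We need one tool for the stuffle product and one for the swap.

\begin{lemma}\label{lem:coder}
Let $\theta$ be a derivation of the algebra $H$ such that
\[
\theta E=\xi E+PE+EQ,
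\]
where $\xi\in\Q[\lambda,s]\partial_\lambda+\Q[\lambda,s]\partial_s$ and $P,Q\in H[[s]][\lambda]$ are primitive. Let $\eta\in H$ be primitive. If the map $\Theta\colon f\mapsto\theta f+f\eta$ is homogeneous, its transpose is a derivation of $(\QA,\ast)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual} we have to show that $\Delta\Theta=(\Theta\otimes1+1\otimes\Theta)\Delta$. For $f\mapsto f\eta$ this holds because $\eta$ is primitive. For $\theta$, both sides obey the same Leibniz rule, so it is enough to compare them on $E$, whose coefficients generate $H$. There we find
\[
\Delta\theta E=\xi(E\otimes E)+\Delta P\cdot(E\otimes E)+(E\otimes E)\cdot\Delta Q=\theta E\otimes E+E\otimes\theta E.\qedhere
\]
\end{proof}

For $\alpha,\beta\in R$ and polynomials $f_j,g_j$ in one variable $t$, put
\[
[f_1,g_1,\dots,f_r,g_r]_{\alpha,\beta}\df\beta\,f_1(x)\,\alpha\,g_1(z)\,\beta\cdots\beta\,f_r(x)\,\alpha\,g_r(z)\,\beta .
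\]
For $r=0$ this is $\beta$. If $\rho$ fixes $\alpha$ and $\beta$, then reading the product backwards gives
\begin{equation}\label{eq:mirror}
\rho\,[f_1,g_1,\dots,f_r,g_r]_{\alpha,\beta}=[g_r,f_r,\dots,g_1,f_1]_{\alpha,\beta}.
\end{equation}
The same holds for power series and after extension of scalars.

\section{Derivations on \texorpdfstring{$\fmes$}{Gf}}\label{sec:der}

A derivation of $(\QA,\ast)$ that commutes with $\sigma$ preserves the image of $\sigma-1$, hence the ideal generated by it. It therefore descends to $\fmes$. We construct the $\sltwo$-triple on $\QA$ itself.

\subsection{The derivations \texorpdfstring{$W$ and $D$}{W and D}}
The maps~\eqref{eq:WD} act on one letter at a time. Their transposes are thus the derivations of $H$ with $W^\vee e_{k,d}=(k+d)e_{k,d}$ and $D^\vee e_{k,d}=(k-1)e_{k-1,d-1}$, the latter being zero if $k=1$ or $d=0$. Equivalently,
\begin{equation}\label{eq:WDE}
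W^\vee E=(s\partial_s-\lambda\partial_\lambda)E,\qquad D^\vee E=-s\partial_\lambda E.
\end{equation}

\begin{proposition}\label{prop:WD}
Both $W$ and $D$ are derivations of $(\QA,\ast)$ and commute with $\sigma$.
\end{proposition}

\begin{proof}
They are derivations by~\eqref{eq:WDE} and Lemma~\ref{lem:coder}. The swap preserves the weight, so it commutes with $W$. In the coordinates from the proof of Lemma~\ref{lem:dual},
\[
D^\vee=\sum_{i=1}^r\partial_{X_i}\partial_{Y_i}=\sum_{1\leq i\leq j\leq r}\partial_{X_i}\partial_{Z_j},
\]
which is unchanged under $X_j\leftrightarrow Z_{r+1-j}$.
\end{proof}

\subsection{A derivation of weight \texorpdfstring{$-2$}{-2}}
The two elements
\begin{align*}
\alpha_1&\df xyz-\tfrac12(xy^2+y^2z)+\tfrac12(yxy+yzy)-\tfrac14y^3,\\
\beta_1&\df -zx-\tfrac12(xy+yz)+\tfrac12(yx+zy)+\tfrac14y^2
\end{align*}
are visibly fixed by $\rho$. They can be regrouped as
\begin{equation}\label{eq:regroup}
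\alpha_1=xyu+\tfrac12y(p-c),\qquad\beta_1=-ux-\tfrac12(p+c),
\end{equation}
where
\[
u=z-\tfrac12y,\qquad p=xy-\tfrac12y^2,\qquad c=yz-zy.
\]
The elements $y=e_{1,0}$, $c=e_{1,1}$ and $p=e_{2,0}-\frac12e_{1,0}^2$ of $H$ are primitive.

\begin{definition}
Let $\theta$ be the derivation of $U$ with $\theta z=0$ and
\begin{equation}\label{eq:theta}
\theta b_k\df\beta_1x^{k-1}y+x^{k-1}\alpha_1=[b_{k+1},u]-\tfrac12(p+c)b_k+\tfrac12b_k(p-c),
\end{equation}
where the second equality is~\eqref{eq:regroup}. For $f\in U$ put $\delta^\vee f\df\theta f-\frac12f(p+c)$.
\end{definition}

The right-hand side of~\eqref{eq:theta} vanishes for $k=0$ if we read $b_0$ as $1$, because $[y,u]=c$. Multiplying by $\lambda^{-k}$ and summing over $k\geq0$ therefore gives
\[
\theta B=\lambda[B,u]-\tfrac12(p+c)B+\tfrac12B(p-c).
\]
Now apply the conjugation $f\mapsto f_s\df e^{-sz}fe^{sz}$, which commutes with $\theta$. As $[E,z]=\partial_sE$, we obtain the key identity
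\begin{equation}\label{eq:key}
\theta E=\lambda\partial_sE+PE+EQ,
\end{equation}
with
\[
P=\tfrac12(\lambda y_s-p_s)-\tfrac12c_s,\qquad Q=-\tfrac12(\lambda y_s-p_s)-\tfrac12c_s .
\]
The series
\begin{equation}\label{eq:ys}
y_s=\sum_{d\geq0}e_{1,d}s^d,\qquad c_s=\partial_sy_s,\qquad p_s=\sum_{d\geq0}e_{2,d}s^d-\tfrac12y_s^2
\end{equation}
have coefficients in $H$. They are primitive, being conjugates of primitive elements by a group-like series. In particular, $\theta$ and $\delta^\vee$ preserve $H$. They also preserve $zU$ and raise the degree by $2$. Hence there is a unique linear map $\delta$ of $\QA$, of weight $-2$, with
\[
\langle f,\delta w\rangle=\langle\delta^\vee f,w\rangle\qquad(f\in U,\ w\in\QA).
\]

\begin{proposition}\label{prop:delta}
The map $\delta$ is a derivation of $(\QA,\ast)$ and commutes with $\sigma$. Moreover, $\delta\ai20=-\frac12$ and $\delta\ai k0=0$ for $k\neq2$.
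\end{proposition}

\begin{proof}
It is a derivation by~\eqref{eq:key} and Lemma~\ref{lem:coder}.

Modulo $zR+Rx$, the space $R$ is spanned by the monomials $f=[t^{a_1},t^{l_1},\dots,t^{a_r},t^{l_r}]_{y,1}$, which lie in $U$ and are permuted by $\rho$. Since $fux\equiv0$, equation~\eqref{eq:regroup} and the definition of $\theta$ give
\[
\delta^\vee f\equiv\theta f+f\beta_1=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}[t^{a_1},t^{l_1},\dots,t^{a_r},t^{l_r}]_{y+\varepsilon\alpha_1,\,1+\varepsilon\beta_1}.
\]
So $\rho\,\delta^\vee f\equiv\delta^\vee\rho f$ by~\eqref{eq:mirror}, and $\delta\sigma=\sigma\delta$ by Lemma~\ref{lem:dual}.

Finally, every monomial of $\theta b_k$ contains a letter $z$ or at least two letters $y$. Thus the only term of the form $x^{k-1}y$ in any $\delta^\vee e_w$ is the term $-\frac12xy$ of $\delta^\vee1$.
\end{proof}

\begin{remark}
This is the derivation of~\cite[Definition~4.10]{BIM}. In our notation, the operators $\varphi_j^+$ used there insert a letter $y$ at one of the positions of $\beta$, and the operators $\varphi_j^-$ replace one $y$ by $y^2$. The terms $xyz$ and $-zx$ together give multiplication by $\sum_jX_jY_j$. The other terms of $\beta_1$ and $\alpha_1$ are the terms with $\varphi^+_j$ and $\varphi^-_j$, respectively.
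\end{remark}

\subsection{The \texorpdfstring{$\sltwo$}{sl2}-action}
Only the commutator relations remain.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
By Propositions~\ref{prop:WD} and~\ref{prop:delta}, the three maps induce derivations of $\fmes$. The first two relations in~\eqref{eq:sl2} say that $D$ and $\delta$ have weights $2$ and $-2$.

For the third, consider the derivation $\nabla=D^\vee+s\partial_\lambda$ on series with coefficients in $H$. It kills $E$ by~\eqref{eq:WDE}. From~\eqref{eq:ys} we get $D^\vee y_s=D^\vee c_s=0$ and $D^\vee p_s=sy_s$, so it also kills $P$ and $Q$. Operators on the coefficients commute with vector fields in $\lambda$ and $s$. Therefore~\eqref{eq:key} gives
\[
[D^\vee,\theta]E=[\nabla,\theta]E=\nabla(\lambda\partial_sE)=[s\partial_\lambda,\lambda\partial_s]E=(s\partial_s-\lambda\partial_\lambda)E=W^\vee E.
\]
The derivations $[D^\vee,\theta]$ and $W^\vee$ thus agree on the generators of $H$, and hence everywhere. As $D^\vee(p+c)=0$, right multiplication by $p+c$ commutes with $D^\vee$. So $[D^\vee,\delta^\vee]=W^\vee$, and transposing gives $[\delta,D]=W$.
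\end{proof}

\section{Formal quasimodular forms}\label{sec:qmf}

For part (ii) we show that $\gf(2),\gf(4),\gf(6)$ satisfy Ramanujan's equations and are algebraically independent.

\subsection{Relations in depth two}
We eliminate the terms of depth two by a parity argument of the kind used in~\cite{GKZ,BKM}.

\begin{proposition}\label{prop:ram}
The equations~\eqref{eq:ram} hold in $\fmes$ with $\gf(k)$ in place of $G_k$.
\end{proposition}

\begin{proof}
Let $\genG$ be the image in $\fmes$ of the series $\sum_ww\,\mon_w$, taken in depth one or two. By~\eqref{eq:stuffle},
\[
\genG\bi{X_1}{Y_1}\genG\bi{X_2}{Y_2}=\genG\bi{X_1,X_2}{Y_1,Y_2}+\genG\bi{X_2,X_1}{Y_2,Y_1}+\frac{\genG\bi{X_1}{Y_1+Y_2}-\genG\bi{X_2}{Y_1+Y_2}}{X_1-X_2}.
\]
Put $f(t)=\genG\bi t0$ and $f(t_1,t_2)=\genG\bi{t_1,t_2}{0,0}$. The swap gives $\genG\bi XY=\genG\bi YX$ and $\genG\bi{0,0}{t_1,t_2}=f(t_1+t_2,t_1)$. Let $t_1+t_2+t_3=0$. Specializing $(X_1,X_2,Y_1,Y_2)$ to $(0,0,t_1,t_2)$ and to $(-t_1,t_2,0,0)$, we get
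\begin{align*}
f(t_1)f(t_2)&=f(-t_3,t_1)+f(-t_3,t_2)+\sum_{k\geq0}\gf\bi{k+1}{1}(-t_3)^k,\\
f(-t_1)f(t_2)&=f(-t_1,t_2)+f(t_2,-t_1)+\frac{f(-t_1)-f(t_2)}{t_3}.
\end{align*}
Subtract, take the homogeneous part of even degree $k\geq2$, and sum over the cyclic permutations of $(t_1,t_2,t_3)$. In even degree $f(t_2,-t_1)$ agrees with $f(-t_2,t_1)$, so the terms of depth two cancel. Writing $g_k=\gf(k)$ and using $Dg_k=k\,\gf\bi{k+1}1$, we are left with the polynomial identity
\begin{equation}\label{eq:three}
\sum_{\mathrm{cyc}}\Bigl(\frac{Dg_k}{k}\,t_3^k-g_{k+2}\,\frac{t_1^{k+1}+t_2^{k+1}}{t_1+t_2}-2\sum_{\substack{i+j=k+2\\ i,j\geq2\text{ even}}}g_ig_j\,t_1^{i-1}t_2^{j-1}\Bigr)=0 .
\end{equation}
At $(t_1,t_2,t_3)=(1,-1,0)$ it reads $\frac2kDg_k=(k+3)g_{k+2}-2\sum g_ig_j$. For $k=2$ and $k=4$ these are the first two equations in~\eqref{eq:ram}. For $k=6$, the points $(1,-1,0)$ and $(1,1,-2)$ give
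\[
Dg_6=27g_8-12g_2g_6-6g_4^2,\qquad 11Dg_6=255g_8-132g_2g_6-30g_4^2 .
\]
Hence $g_8=\frac67g_4^2$, and the third equation follows.
\end{proof}

\subsection{A realization}\label{sec:real}
Algebraic independence will follow from the next statement, which is contained in~\cite{BB} and in~\cite{BKMa}. We give a direct proof.

\begin{proposition}\label{prop:real}
For every $\tau$ with $\Im\tau>0$ there is an algebra homomorphism $\fmes\to\C$ sending $\gf(k)$ to $G_k(\tau)$ for all even $k\geq2$.
\end{proposition}

The idea is to multiply the group-like elements $B(m\tau+n)$ row by row, and to bring the result into the shape~\eqref{eq:mirror}. We work in the degree completions $\widehat U\subset\widehat R$ over $\C$. Limits, estimates and meromorphy refer to the finite-dimensional algebras obtained by truncating at an arbitrary fixed degree. We put $\mu^y=\exp(y\log\mu)$ with the principal logarithm. This element is group-like, and its coefficients are polynomials in $\log\mu$.

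We start with half a row, $L_N(\lambda)=B(\lambda+N)\cdots B(\lambda+1)$, where $L_0=1$. For $|\mu|\geq2$ we have $B(\mu)(1-1/\mu)^y=1+O(|\mu|^{-2})$. Off the negative real axis this implies
\[
\widetilde B(\mu)\df\mu^{-y}B(\mu)(\mu-1)^y=1+O(|\mu|^{-3/2}).
\]
If $N\geq M$ and $\lambda+M\notin(-\infty,0]$, then
\[
(\lambda+N)^{-y}L_N(\lambda)=\widetilde B(\lambda+N)\cdots\widetilde B(\lambda+M+1)\,(\lambda+M)^{-y}L_M(\lambda),
\]
and the product on the right converges absolutely as $N\to\infty$. Hence there is a group-like meromorphic function $L(\lambda)$, with poles only at the negative integers, such that
\begin{equation}\label{eq:L}
N^{-y}L_N(\lambda)=L(\lambda)+O(N^{-1/2}),\qquad \lim_{|\Im\lambda|\to\infty}L(\lambda)\lambda^y=1 .
\end{equation}
The estimate is locally uniform away from the poles. The limit comes from the case $M=0$ and is uniform in the real part of $\lambda$.

For $f(\lambda)=\sum_if_i\lambda^i$ holomorphic at $0$, put $\ev f=\sum_if_ix^i$. Let
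\[
A\df\ev L,\qquad\Phi\df\Gamma(1+y)A .
\]
The next lemma is a form of the comparison between the two regularizations of multiple zeta values, and its proof uses Abel summation as in~\cite{IKZ}. Up to conventions, $\Phi$ is the Drinfeld associator.

\begin{lemma}\label{lem:Phi}
The series $\Phi$ is the exponential of a Lie series in $x$ and $y$.
\end{lemma}

\begin{proof}
By Friedrichs' criterion we must show that $\Phi$ is group-like for the coproduct $\Delta'$ of $\C\langle\!\langle x,y\rangle\!\rangle$ that makes $x$ and $y$ primitive. Let $A_N=\ev L_N$ and $F(t)=(1-t)\sum_{N\geq0}A_Nt^N$. Applying $\ev$ to $(\lambda+N-x)(L_N-L_{N-1})=yL_{N-1}$ gives $(N-\operatorname{ad}x)(A_N-A_{N-1})=yA_{N-1}$, that is,
\[
tF'=[x,F]+\frac{t}{1-t}\,yF,\qquad F(0)=1.
\]
Both $\Delta'F$ and $F\otimes F$ solve this equation with $\Delta'x,\Delta'y$ in place of $x,y$. A power series solution is unique, since $N-\operatorname{ad}\Delta'x$ is invertible for $N\geq1$. So $F(t)$ is group-like for $\Delta'$.

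By~\eqref{eq:L} and Cauchy's estimates, $N^{-y}A_N=A+O(N^{-1/2})$. By Gauss's product formula, $N^{-y}\binom{N+y}{N}=\Gamma(1+y)^{-1}+O(N^{-1})$. Hence $A_N=\binom{N+y}N\Phi+O(N^{-1/3})$, and summing the binomial series gives
\[
F(t)=(1-t)^{-y}\Phi+O\bigl((1-t)^{1/3}\bigr)\qquad(t\to1^-).
\]
Thus $\Phi=\lim_{t\to1^-}(1-t)^yF(t)$ is group-like for $\Delta'$ as well.
\end{proof}

Let $S$ be the anti-automorphism of $\C\langle\!\langle x,y\rangle\!\rangle$ with $Sx=-x$ and $Sy=-y$. It satisfies $S(B(-\mu))\,y=yB(\mu)$. Applying $S$ to~\eqref{eq:L} therefore shows that the other half row
\[
L^-(\lambda)\df\lim_{N\to\infty}B(\lambda-1)\cdots B(\lambda-N)N^y
\]
converges, that $yL^-(\lambda)=S(L(-\lambda))\,y$, and that $(-\lambda)^{-y}L^-(\lambda)\to1$ as $|\Im\lambda|\to\infty$. The full row
\[
T(\lambda)\df L(\lambda)B(\lambda)L^-(\lambda)\in\widehat U
\]
is group-like and meromorphic, with poles only in $\Z$. Its Fourier expansion is Bouillot's reduction of multitangent functions to monotangent functions~\cite{Bo}.

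\begin{lemma}\label{lem:T}
For $\Im\lambda>0$ we have
\[
T(\lambda)=e^{-\pi iy}+\kappa\sum_{n\geq1}e^{2\pi in\lambda}\,A\,e^{\kappa nx}S(A)\,y .
\]
\end{lemma}

\begin{proof}
The function $T$ has period $1$, because $L(\lambda+1)B(\lambda+1)=L(\lambda)$ and $L^-(\lambda+1)=B(\lambda)L^-(\lambda)$. As $\Im\lambda\to\pm\infty$, the limits above and $\lambda^{-y}B(\lambda)\lambda^y\to1$ show that $T(\lambda)$ tends to $\lambda^{-y}(-\lambda)^y=e^{\mp\pi iy}$. Near $\lambda=0$ write
\[
T(\lambda)=L(\lambda)L^-(\lambda)+L(\lambda)(\lambda-x)^{-1}S(L(-\lambda))\,y .
\]
Since $\lambda-x$ divides $\lambda^i-x^i$, we have $L(\lambda)=A+h(\lambda)(\lambda-x)$ with $h$ holomorphic at $0$. Consequently $S(L(-\lambda))=S(A)-(\lambda-x)S(h(-\lambda))$, and the principal part of $T$ at $0$ is $A(\lambda-x)^{-1}S(A)y$. So
\[
T(\lambda)-A\,\pi\cot\bigl(\pi(\lambda-x)\bigr)S(A)\,y
\]
is entire and bounded, hence constant. Insert $\pi\cot(\pi(\lambda-x))=-\pi i+\kappa\sum_{n\geq1}e^{2\pi in\lambda}e^{\kappa nx}$, and let $\Im\lambda\to\infty$ to find the constant term.
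\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
By Lemma~\ref{lem:Phi} we have $S(\Phi)=\Phi^{-1}$, and $\Psi\df\rho(\Phi)$ is the exponential of a Lie series in $y$ and $z$. As $y$ and $z$ are primitive for $\Delta$, the series $\Psi$ is group-like in $\widehat U$. The elements
\[
\alpha\df\kappa\,S(A)\,ye^{\pi iy}\,\Psi^{-1}=\Phi^{-1}\frac{\kappa ye^{\pi iy}}{\Gamma(1-y)}\Psi^{-1},\qquad
\beta\df\Psi A=\Psi\frac1{\Gamma(1+y)}\Phi
\]
are fixed by $\rho$. Consider the group-like elements $K_0\df\Psi L(0)\in\beta+\widehat Rx$ and, for $m\geq1$,
\[
K_m\df\Psi\,T(m\tau)e^{\pi iy}\,\Psi^{-1}=1+\sum_{n\geq1}q^{mn}\beta e^{\kappa nx}\alpha,
\]
where we used Lemma~\ref{lem:T}. The product $\Omega_M\df K_Me^{\kappa z}K_{M-1}e^{\kappa z}\cdots K_1e^{\kappa z}K_0$ is group-like. By Lemma~\ref{lem:dual}, $\langle\Omega_M,\cdot\,\rangle$ is therefore an algebra homomorphism $(\QA,\ast)\to\C$.

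Expand $\Omega_M$, choosing a term other than $1$ in the factors with indices $m_1>\dots>m_r>0$. Put $l_j=m_j-m_{j+1}$ with $m_{r+1}=0$. Modulo $z\widehat R+\widehat Rx$ we may drop the leading powers of $e^{\kappa z}$ and replace $K_0$ by $\beta$. Thus $\Omega_M$ is congruent to the part with $l_1+\dots+l_r\leq M$ of
\[
\Omega\df\sum_{r\geq0}\ \sum_{n_1,l_1,\dots,n_r,l_r\geq1}q^{\sum_{i\leq j}n_il_j}\,[e^{\kappa n_1t},e^{\kappa l_1t},\dots,e^{\kappa n_rt},e^{\kappa l_rt}]_{\alpha,\beta}.
\]
This sum converges absolutely. Indeed, $\alpha$ has no term of degree zero, so only finitely many $r$ contribute in each degree, and the coefficients of the bracket are polynomials in the $n_j$ and $l_j$. Hence $\langle\Omega,\cdot\,\rangle=\lim_M\langle\Omega_M,\cdot\,\rangle$ is an algebra homomorphism. Reversing the sequence $(n_1,l_1,\dots,n_r,l_r)$ does not change the exponent of $q$, so $\rho\,\Omega=\Omega$ by~\eqref{eq:mirror}. By Lemma~\ref{lem:dual}, the homomorphism $w\mapsto\kappa^{-\wt(w)}\langle\Omega,w\rangle$ factors through $\fmes$.

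It remains to compute the coefficient of $b_k$ in $\Omega_M$ for $k\geq2$. Since $b_k$ is one of the free generators of $U$, this coefficient is additive on products of group-like elements. It equals $\mu^{-k}$ for $B(\mu)$ and vanishes for series in $y$ and $z$. So it equals $\zeta(k)$ for $K_0$ and $\sum_{n\in\Z}(m\tau+n)^{-k}$ for $K_m$. For even $k$, equation~\eqref{eq:Gk} now gives $\kappa^{-k}\langle\Omega,\ai k0\rangle=G_k(\tau)$.
\end{proof}

\subsection{The isomorphism}
We can now complete the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
As $G_2,G_4,G_6$ are algebraically independent, $G_k\mapsto\gf(k)$ for $k=2,4,6$ defines an algebra homomorphism $\iota\colon\qmf\to\fmes$ with image $\fqmf$. By~\eqref{eq:WD} and Propositions~\ref{prop:ram} and~\ref{prop:delta}, it intertwines $W$, $D$ and $\delta$ on the three generators, and hence on all of $\qmf$. In particular, these derivations preserve $\fqmf$. Composing $\iota$ with the homomorphism of Proposition~\ref{prop:real} gives evaluation at $\tau$. An element of $\ker\iota$ therefore vanishes at every $\tau$, so $\iota$ is injective.
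\end{proof}

\end{document}
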